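\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lemma}[teo]{Lemma}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\N}{\mathcal{N}_1}
\newcommand{\NE}{\operatorname{NE}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Supp}{\operatorname{Supp}}

\begin{document}

\begin{center}
{\large\em The degree of Fano varieties without small contractions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\noindent In each dimension, complex Fano manifolds form finitely many
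families, so their anticanonical degree is bounded. The size of the best
bound is a long-standing open problem. For a Fano variety $X$ of dimension
$n$ and Picard number $\rho_X$, set
\[ \delta(X)=\bigl((-K_X)^n\bigr)^{1/n}. \]
When $X$ is smooth and $\rho_X=1$, one has $\delta(X)\leq n(n+1)$, after
A.~Nadel~\cite{nadel}, F.~Campana~\cite{campana}, and J.~Koll\'ar,
Y.~Miyaoka and S.~Mori. For arbitrary Picard number, the method
of~\cite{kmm} gives a bound on $\delta(X)$ which is doubly exponential
in~$n$ (see~\cite{debbook}, chapter~5, for both results).

The known examples are much smaller. O.~Debarre~\cite{debbook,debarre}
found toric Fano manifolds of any fixed Picard number $\rho$ for which
$\delta$ is of order at least $n^{\rho}/(\log n)^{\rho-1}$, and showed that
in the toric case $\delta$ is of order at most $n^{\rho}$. With $\rho$
proportional to $n$, towers of projective bundles have $\delta$ singly
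exponential in $n$. This raises the question whether these two toric growth
rates are the true ones.

Here we answer this question for all Fano manifolds having no small
elementary contraction. We also allow singularities, as long as they are
canonical and locally factorial. We show that \emph{for such a variety,}
\[
\delta(X)\leq (n+1)^4\,2^n\qquad\text{\emph{and}}\qquad
\delta(X)\leq 3\rho_X(n+1)\,n^{\rho_X}
\]
(theorem~\ref{main}). There are smooth toric examples without small
contractions which come close to both estimates. Hence \emph{the largest
degree of an $n$-dimensional Fano manifold without small contractions is
$e^{\Theta(n^2)}$}, and \emph{for fixed Picard number $\rho$ the largest
value of $\delta$ lies between $n^{\rho-o(1)}$ and $O(n^{\rho+1})$}. More
generally, we determine the logarithm of the largest degree up to an
absolute constant factor, for all $n$ and $\rho$ at once
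(corollary~\ref{order}).

We do not settle the problem for Fano manifolds which have a small
contraction. The hypothesis is automatic when $\rho_X=1$, and for smooth
varieties of dimension at most~3. In general it means that every movable
divisor is nef. It involves neither a group action nor the existence of a
fibration.

The main step is a result on divisors: \emph{if $N$ is a non-zero
pseudo-effective Cartier class and $-K_X-tN$ is pseudo-effective, then
$t\leq 3n\,2^{n-2}$} (theorem~\ref{threshold}). A large value of $t$ forces
a sequence of exceptional divisors to occur with large coefficients in an
anticanonical $\Q$-divisor. When we cross a contraction with
$k$-dimensional fibers, the coefficient drops by a factor of at most about
$k$, and $k-1$ dimensions of $X$ are used up. We then pass from divisors to
the degree by means of the slopes of the tangent sheaf.

Several ideas in the proof come from earlier work. Extremal rays which are
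positive on a given divisor are used in~\cite{bcw} and, repeatedly,
in~\cite{cas}. The dimension count of lemma~\ref{sweep} is a version of the
one used for the generalized Mukai conjecture in~\cite{bcdd,aco}.
Lemma~\ref{length} follows Y.~Kawamata~\cite{kaw}. The use of the positivity
of the tangent sheaf to bound the degree is due to Z.~Ran and
H.~Clemens~\cite{rc}, who treated Picard number one.

\bigskip

{\bf \noindent Contents:}

\medskip

\noindent 1. Preliminaries: extremal rays and slopes\dotfill\pageref{s1}\\
2. Divisorial rays and pseudo-effective thresholds\dotfill\pageref{s2}\\
3. The bound on the degree\dotfill\pageref{s3}\\
4. Toric examples: the order of growth\dotfill\pageref{s4}

\medskip

\noindent References\dotfill\pageref{refs}

\section{Preliminaries: extremal rays and slopes}
\label{s1}
This section collects the results that we use without proof. We work over
$\mathbb{C}$, and curves are irreducible and reduced.

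Until the end of section~\ref{s3}, $X$ is a normal projective variety of
dimension $n\geq 2$ such that:
\begin{enumerate}[(i)]
\item $X$ has canonical singularities, and $H=-K_X$ is ample;
\item $X$ is locally factorial, i.~e.\ every Weil divisor is Cartier;
\item the contraction of every extremal ray of $\NE(X)$ is divisorial or of
fiber type.
\end{enumerate}
We call such an $X$ a \emph{factorial Fano variety without small
contractions}. By (ii), the intersection number of a Weil divisor with a
curve is an integer.

Let $\N(X)$ be the space of real 1-cycles modulo numerical equivalence. The
following facts can be found in~\cite{km}, chapter~3. The cone $\NE(X)$ is
rational polyhedral, every nef $\Q$-divisor is semiample, and a numerically
trivial line bundle is trivial. Each extremal ray $R$ has a contraction
$\varphi_R$ with connected fibers. A line bundle of degree zero on $R$ is a
pull-back under $\varphi_R$, and the kernel of $(\varphi_R)_*$ in $\N(X)$ is
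the line spanned by $R$.

If $R$ is of fiber type, its curves cover $X$, so $D\cdot R\geq 0$ for every
effective $D$. If $R$ is divisorial, the exceptional locus is a prime
divisor $E_R$, which is the union of the positive-dimensional fibers of
$\varphi_R$. In this case
\begin{equation}
\label{signs}
E_R\cdot R<0,\qquad E\cdot R\geq 0\ \text{ for every prime divisor }E\neq E_R.
\end{equation}
A prime divisor $E$ with $E\cdot R=0$ is a pull-back, hence a union of
fibers of $\varphi_R$. We denote by $k_R\geq 1$ the dimension of the general
fiber of $E_R\to\varphi_R(E_R)$.

By \cite{bchm}, corollary~1.3.2, $X$ is a Mori dream space. In particular
its pseudo-effective cone is rational polyhedral, and every rational class
in this cone is the class of an effective $\Q$-divisor. The dual cone in
$\N(X)$ is the cone of \emph{movable classes}.

We need bend-and-break in the following form. It is due to Miyaoka and
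Mori~\cite{mm} with the constant $2\dim F$, and the optimal constant is
from~\cite{jlr}.
\begin{teo}[\cite{mm,jlr}]
\label{bb}
Let $F$ be a normal projective variety, $M$ a nef Cartier divisor on $F$,
and $C$ a curve in the smooth locus of $F$ with $K_F\cdot C<0$. Then through
every point of $C$ there is a rational curve $\Gamma$ with
\[ M\cdot\Gamma\leq(\dim F+1)\,\frac{M\cdot C}{-K_F\cdot C}. \]
\end{teo}

Let $\alpha$ be a non-zero movable class. The slope of a non-zero
torsion-free sheaf $\F$ is $\mu_\alpha(\F)=c_1(\F)\cdot\alpha/\rk\F$, and
$\mu^{\max}_\alpha(\F)$ is the supremum of the slopes of its non-zero
subsheaves.
\begin{teo}[\cite{gkp}]
\label{slopes}
The sheaf $\F$ has a saturated $\alpha$-semistable subsheaf of slope
$\mu^{\max}_\alpha(\F)$. Moreover, $\mu^{\max}_\alpha$ is additive under
reflexive tensor products.
\end{teo}

Let $T_X$ be the tangent sheaf and $\Omega^{[q]}_X$ the sheaf of reflexive
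$q$-forms. W.~Ou~\cite{ou} proved that on a $\Q$-factorial log canonical
projective variety with nef anticanonical class, the first Chern class of
every torsion-free quotient of the tangent sheaf is pseudo-effective. In our
situation this gives:
\begin{prop}
\label{quot}
If $\QQ$ is a non-zero torsion-free quotient of $T_X$, then $c_1(\QQ)$ is a
non-zero pseudo-effective Cartier class.
\end{prop}
\begin{proof}
It remains to exclude $c_1(\QQ)\equiv 0$. In that case $\det\QQ\simeq\OO_X$,
and the inclusion $\QQ^\vee\subseteq\Omega_X^{[1]}$ yields a non-zero
section of $\Omega_X^{[q]}$, where $q=\rk\QQ$. But $X$ is rationally
connected~\cite{zhang}, and a rationally connected klt projective variety
has no non-zero reflexive forms of positive degree (\cite{gkkp},
theorem~5.1).
\end{proof}

\section{Divisorial rays and pseudo-effective thresholds}
\label{s2}
\begin{defi}
The \emph{threshold} of a non-zero pseudo-effective Cartier class $N$ is
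\[ t(N)=\max\{t\in\R\,|\,H-tN\text{ is pseudo-effective}\}. \]
\end{defi}
\noindent This is a positive rational number, and $H-t(N)N$ is not big.

For $\rho\geq 1$, let $\lambda(n,\rho)$ be the largest value of a product
$k_1\cdots k_\ell$ of positive integers such that
\[ 0\leq \ell\leq\rho-1,\qquad (k_1-1)+\cdots+(k_\ell-1)\leq n-2. \]
The empty product is $1$. Setting $r=\min\{\rho,n\}$, we have
\begin{equation}
\label{lambda}
\lambda(n,\rho)\leq 2^{n-2},\qquad \lambda(n,\rho)\leq n^{\rho-1},\qquad
\lambda(n,\rho)\leq\Bigl(1+\frac{n}{r}\Bigr)^r.
\end{equation}
The first two inequalities follow from $k_i\leq 2^{k_i-1}$ and $k_i\leq n$.
For the third, at most $r$ of the $k_i$ differ from 1, so the product can be
written with exactly $r$ factors whose sum is at most $r+n$. Then we compare
the arithmetic and geometric means.

The goal of this section is the following result.
\begin{teo}
\label{threshold}
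For every non-zero pseudo-effective Cartier class $N$ on $X$, we have
$t(N)\leq 3n\,\lambda(n,\rho_X)$.
\end{teo}
\noindent\emph{Remark:} in particular, all coefficients of an effective
$\Q$-divisor numerically equivalent to $-K_X$ are at most $3n\,2^{n-2}$.

\medskip

The proof requires three lemmas. The first two produce curves of small
degree.
\begin{lemma}
\label{length}
Every divisorial ray $R$ contains the class of a curve $\gamma$ such that
$(H-E_R)\cdot\gamma\leq k_R+1$.
\end{lemma}
\begin{proof}
Write $E=E_R$ and let $\nu\colon\widetilde{E}\to E$ be the normalization.
Since $X$ is Gorenstein and $E$ is Cartier, we have
$K_{\widetilde{E}}+B=\nu^*(K_X+E)$, where the conductor $B$ is effective.

Let $F$ be a connected component of a general fiber of
$\widetilde{E}\to\varphi_R(E)$. It is a normal variety of dimension $k_R$.
A general complete intersection curve $C\subseteq F$ lies in the smooth loci
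of $F$ and $\widetilde{E}$, and is not contained in $B$. The divisor
$M=\nu^*(H-E)|_F$ is positive on all curves of $F$, because their images
have class in $R$. We have
\[ -K_F\cdot C=-K_{\widetilde{E}}\cdot C\geq M\cdot C>0. \]
By theorem~\ref{bb}, $F$ contains a curve $\Gamma$ with
$M\cdot\Gamma\leq k_R+1$. We take $\gamma=\nu(\Gamma)$.
\end{proof}

\begin{lemma}
\label{cover}
Let $L$ be a $\Q$-divisor which is nef and not big, and $B\subsetneq X$ a
closed subset. Then there is a curve $C\not\subseteq B$ with $L\cdot C=0$
and $H\cdot C\leq n+1$.
\end{lemma}
\begin{proof}
A multiple of $L$ defines a morphism with connected fibers onto a variety of
dimension less than $n$. Its general fiber $F$ is normal, is not contained
in $B$, and has $-K_F=H|_F$. Apply theorem~\ref{bb} with $M=H|_F$ to a
general complete intersection curve in $F$, at a point outside $B$.
\end{proof}

\begin{lemma}
\label{sweep}
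Let $R$ be a divisorial ray and $Z\subseteq E_R$ an irreducible closed
subset. Let $V\subset\N(X)$ be a linear subspace which contains the classes
of all curves in $Z$ and does not contain $R$. Then there is an irreducible
closed subset $Z'\subseteq\varphi_R^{-1}(\varphi_R(Z))\subseteq E_R$ such
that:
\begin{enumerate}[(a)]
\item $\dim Z'\geq\dim Z+k_R$;
\item $Z'$ contains a curve with class in $R$;
\item all curves in $Z'$ have class in $V+\R R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Write $\varphi=\varphi_R$. No curve of $Z$ is contracted, so
$\dim\varphi(Z)=\dim Z$. All fibers over $\varphi(E_R)$ have dimension at
least $k_R$, so some component $Z'$ of $\varphi^{-1}(\varphi(Z))$ satisfies
(a). Then $\dim Z'>\dim\varphi(Z')$, which gives (b).

Let $C\subseteq Z'$ be a curve which is not contracted. There is a curve
$C'\subseteq Z$ with $\varphi(C')=\varphi(C)$. For a suitable $a>0$ the
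class of $C-aC'$ is in $\ker\varphi_*=\R R$, and (c) follows.
\end{proof}

\begin{proof}[Proof of theorem \ref{threshold}]
Set $t=t(N)$. We can assume $t>n+1$. Choose effective $\Q$-divisors
$D'\equiv H-tN$ and $N'\equiv N$, and put
\[ D=D'+tN'\equiv H. \]
For a prime divisor $E$, let $m(E)\geq 0$ be its coefficient in $D$.

By a \emph{path} we mean a sequence $R_1,\ldots,R_\ell$ of divisorial rays,
with $\ell\geq 1$, such that
\[ N\cdot R_1\neq 0,\qquad E_{R_{i-1}}\cdot R_i>0\quad\text{for }
i=2,\ldots,\ell. \]
We say that the path \emph{ends} at $E_{R_\ell}$. Let $\mathcal{S}$ be the
set of divisors at which some path ends. Write $D'=G+L$, where $G$ is the
part of $D'$ whose components belong to $\mathcal{S}$.

\smallskip

\noindent\emph{Claim 1:} $L$ is nef and not big.

\noindent\emph{Proof of claim 1.} Since $D'$ is not big and $G$ is
effective, $L$ is not big. Let $R$ be an extremal ray. If $R$ is of fiber
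type, then $L\cdot R\geq 0$ because $L$ is effective. If $R$ is divisorial
and $E_R\in\mathcal{S}$, then $E_R$ is not a component of $L$, and
$L\cdot R\geq 0$ by (\ref{signs}). If $R$ is divisorial and
$E_R\notin\mathcal{S}$, then $R$ can neither start nor extend a path. So
$N\cdot R=0$ and $G\cdot R\leq 0$, whence
$L\cdot R=(H-tN-G)\cdot R>0$. This proves the claim.

\smallskip

By lemma~\ref{cover}, there is a curve $C\not\subseteq\Supp D$ such that
\[ 0<tN\cdot C+G\cdot C=H\cdot C\leq n+1. \]
Every component of $D$ has non-negative intersection with $C$. In particular
$G\cdot C\geq 0$, and $N\cdot C$ is a non-negative integer. Since $t>n+1$
and $D\cdot C\leq n+1$, we get
\begin{equation}
\label{ortho}
N\cdot C=0,\qquad E\cdot C=0\ \text{ whenever }\ m(E)>n+1.
\end{equation}
Therefore $G\cdot C>0$, and some $E\in\mathcal{S}$ has $m(E)\leq n+1$.

We now fix a path $R_1,\ldots,R_\ell$ of \emph{minimal length} among those
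ending at a divisor $E$ with $m(E)\leq n+1$. For $i=1,\ldots,\ell$ choose a
curve $\gamma_i$ with class in $R_i$ as in lemma~\ref{length}, and set
\[ E_i=E_{R_i},\quad k_i=k_{R_i},\quad m_i=m(E_i),\quad
e_i=H\cdot\gamma_i,\quad c_i=-E_i\cdot\gamma_i. \]
Thus $e_i$ and $c_i$ are positive integers, and
\begin{equation}
\label{ec}
e_i+c_i\leq k_i+1.
\end{equation}
It is convenient to set also $E_0=N$ and $m_0=t$. Then $H-m_iE_i$ is
pseudo-effective for $i=0,\ldots,\ell$. By minimality,
\begin{equation}
\label{large}
m_i>n+1\ \text{ for }0\leq i<\ell,\qquad m_\ell\leq n+1.
\end{equation}
The divisors $E_1,\ldots,E_\ell$ are distinct, because a repetition would
allow us to shorten the path. For the same reason $N\cdot\gamma_j=0$ for
$j>1$, and $E_{i-1}\cdot\gamma_j\leq 0$ for $j>i\geq 2$. Using
(\ref{signs}), we obtain for all $i=1,\ldots,\ell$:
\begin{equation}
\label{triangular}
E_{i-1}\cdot\gamma_i\neq 0,\qquad E_{i-1}\cdot\gamma_j=0\ \text{ for }j>i.
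\end{equation}
Hence the classes of $\gamma_1,\ldots,\gamma_\ell$ are linearly independent,
and so are the classes of $E_0,\ldots,E_{\ell-1}$.

\smallskip

\noindent\emph{Claim 2:} $k_1\cdots k_\ell\leq\lambda(n,\rho_X)$.

\noindent\emph{Proof of claim 2.} By (\ref{ortho}) and (\ref{large}), the
independent classes $E_0,\ldots,E_{\ell-1}$ all vanish on $C$. So
$\ell\leq\rho_X-1$.

We construct irreducible closed subsets $Z_i\subseteq E_i$, for
$i=\ell,\ldots,1$, such that $Z_i$ contains a curve with class in $R_i$ and
all its curves have class in the span of $\gamma_i,\ldots,\gamma_\ell$.
Applying lemma~\ref{sweep} to a point of $E_\ell$, we get $Z_\ell$ with
$\dim Z_\ell\geq k_\ell$. Suppose that $Z_{i+1}$ is given, with $i\geq 1$.
It meets the Cartier divisor $E_i$, because $E_i\cdot R_{i+1}>0$. So
$Z_{i+1}\cap E_i$ has a component of dimension at least $\dim Z_{i+1}-1$.
Since the $\gamma_j$ are independent, lemma~\ref{sweep} applies to this
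component and to $R_i$. It gives $Z_i$ with
\[ \dim Z_i\geq\dim Z_{i+1}+k_i-1. \]
In the end $n-1\geq\dim Z_1\geq 1+\sum_i(k_i-1)$, which proves the claim.

\smallskip

The rays with $k_i=1$ contribute nothing to this dimension count, so we have
to control them separately.

\smallskip

\noindent\emph{Claim 3:} there are no $n$ consecutive indices $i$ with
$k_i=1$.

\noindent\emph{Proof of claim 3.} Suppose that $k_a=\cdots=k_b=1$, with
$b-a+1=n$. By (\ref{ec}), $e_i=c_i=1$ for $a\leq i\leq b$. We first show
that
\begin{equation}
\label{noback}
E_j\cdot\gamma_i=0\quad\text{for }a\leq i<j\leq b.
\end{equation}
Otherwise $E_j\cdot\gamma_i\geq 1$ for some such pair. Consider
$\beta=\gamma_i+\cdots+\gamma_j$. Each of the divisors $E_i,\ldots,E_j$ has
degree $-1$ on one summand of $\beta$, degree at least $1$ on the cyclically
following one, and non-negative degree on the others. By (\ref{signs}),
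every prime divisor has non-negative degree on $\beta$, so $\beta$ is
movable. By (\ref{triangular}) the integer $E_{i-1}\cdot\beta$ is non-zero,
so it is at least~1. Since $H-m_{i-1}E_{i-1}$ is pseudo-effective, we get
$m_{i-1}\leq H\cdot\beta\leq n$. This contradicts (\ref{large}), and
(\ref{noback}) holds.

Thus, for $a\leq i\leq b$, the set $Y_i=E_i\cap\cdots\cap E_b$ is a union of
positive-dimensional fibers of $\varphi_{R_i}$. If $i>a$, each of these
fibers meets $E_{i-1}$. So by descending induction $Y_a\neq\emptyset$.

Let $W_{a-1}$ be a point of $Y_a$. Applying lemma~\ref{sweep} successively
to $R_a,\ldots,R_b$, we get irreducible closed subsets $W_i\subseteq Y_i$
with $\dim W_i\geq\dim W_{i-1}+1$, whose curves have class in the span of
$\gamma_a,\ldots,\gamma_i$. Then $W_b\subseteq E_b$ has dimension at least
$n$, which is impossible. This proves the claim.

\smallskip

\noindent\emph{Claim 4:} $m_{i-1}\leq e_i+c_im_i$ for $i=1,\ldots,\ell$.

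\noindent\emph{Proof of claim 4.} The only prime divisor which is negative
on $\gamma_i$ is $E_i$. For $i\geq 2$ we have
$E_{i-1}\cdot\gamma_i\geq 1$, so $e_i=D\cdot\gamma_i\geq m_{i-1}-c_im_i$.

For $i=1$, the coefficient of $E_1$ in each of $D'$ and $tN'$ is at most
$m_1$. If $N\cdot\gamma_1\geq 1$, then
$e_1-t\geq D'\cdot\gamma_1\geq-c_1m_1$. If $N\cdot\gamma_1\leq-1$, then
$-t\geq tN'\cdot\gamma_1\geq-c_1m_1$. In both cases the claim holds.

\smallskip

We can now conclude. By claim~4 and (\ref{ec}), we have
$m_{i-1}\leq 1+k_i\max\{m_i,1\}$. Set $p_0=1$ and $p_i=k_1\cdots k_i$.
Starting from $m_\ell\leq n+1$, we find
\[ t=m_0\leq p_0+\cdots+p_{\ell-1}+(n+1)p_\ell. \]
By claim~3, each value occurs at most $n$ times in the sequence
$p_0,\ldots,p_\ell$. Whenever the value changes, it at least doubles. So
$p_0+\cdots+p_\ell\leq 2np_\ell$ and $t\leq 3np_\ell$. The theorem follows
from claim~2.
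\end{proof}

\noindent\emph{Remark:} hypothesis (iii) is used only in claim~1. On a small
ray, $L$ could be very negative without having any component with a large
coefficient, and we do not know how to continue the path in that case.

\section{The bound on the degree}
\label{s3}
In this section we prove our main result.
\begin{teo}
\label{main}
Let $X$ be a factorial Fano variety without small contractions, of dimension
$n\geq 2$ and Picard number $\rho$. Then
\[ \delta(X)\leq 3n(n+1)\,\min\{\rho,n^2\}\,\lambda(n,\rho). \]
In particular, $\delta(X)\leq(n+1)^4\,2^n$ and
$\delta(X)\leq 3\rho(n+1)\,n^\rho$.
\end{teo}
\noindent It follows from theorem~\ref{threshold} and the next two
propositions. The first one turns a bound on thresholds into a movable class
for which $T_X$ is quantitatively positive.

\begin{prop}
\label{class}
Suppose that $t(N)\leq\tau$ for every non-zero pseudo-effective Cartier
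class $N$. Then there is a movable class $\alpha$, with $H\cdot\alpha=1$,
such that
\[ c_1(\QQ)\cdot\alpha\geq\frac{1}{\tau\,\min\{\rho_X,n^2\}} \]
for every non-zero torsion-free quotient $\QQ$ of $T_X$.
\end{prop}
\begin{proof}
The movable classes of $H$-degree one form a polytope $\Delta$ of dimension
$\rho_X-1$. By duality, a non-zero pseudo-effective Cartier class $N$ is
non-negative on $\Delta$, and its maximum there is $1/t(N)\geq 1/\tau$. By
proposition~\ref{quot}, this applies to $N=c_1(\QQ)$.

A non-negative affine function on a convex body of dimension $d$ takes, at
the centroid, at least $1/(d+1)$ times its maximum. So the centroid $\alpha$
of $\Delta$ satisfies $c_1(\QQ)\cdot\alpha\geq 1/(\tau\rho_X)$ for all
$\QQ$.

It remains to find a class giving the bound $1/(\tau n^2)$. We construct
saturated subsheaves
$0=\F_0\subsetneq\F_1\subsetneq\cdots\subsetneq\F_s=T_X$ and classes
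$\alpha_1,\ldots,\alpha_s\in\Delta$. Given $\F_{j-1}\neq T_X$, choose
$\alpha_j\in\Delta$ with $c_1(T_X/\F_{j-1})\cdot\alpha_j\geq 1/\tau$. By
theorem~\ref{slopes}, there is a saturated $\F_j$ such that $\F_j/\F_{j-1}$
is $\alpha_j$-semistable of slope at least $1/(\tau n)$. The ranks increase,
so $s\leq n$. Put $\alpha=(\alpha_1+\cdots+\alpha_s)/s$.

Given $\QQ$, let $j$ be the first index for which the image $\QQ'$ of $\F_j$
in $\QQ$ is non-zero. Then $\QQ'$ is a torsion-free quotient of
$\F_j/\F_{j-1}$, so $c_1(\QQ')\cdot\alpha_j\geq 1/(\tau n)$. The sheaf
$\QQ/\QQ'$ is a quotient of $T_X$, and its torsion contributes an effective
divisor to $c_1$. Hence $c_1(\QQ/\QQ')$ is pseudo-effective, and
$c_1(\QQ)\cdot\alpha_j\geq 1/(\tau n)$. Since $c_1(\QQ)\cdot\alpha_i\geq 0$
for every $i$, we obtain $c_1(\QQ)\cdot\alpha\geq 1/(\tau n^2)$.
\end{proof}

The second proposition is a form of the principle of Ran and
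Clemens~\cite{rc}. We prove the version that we need.
\begin{prop}
\label{jets}
Let $\alpha$ be a movable class with $H\cdot\alpha=1$. Suppose that every
non-zero torsion-free quotient of $T_X$ has $\alpha$-slope at least $\mu>0$.
Then
\[ \delta(X)\leq\frac{n+1}{n\mu}. \]
\end{prop}
\begin{proof}
Dualizing the hypothesis, we get $\mu^{\max}_\alpha(\Omega_X^{[1]})\leq-\mu$.
By theorem~\ref{slopes}, every non-zero subsheaf of the $j$-th reflexive
symmetric power of $\Omega_X^{[1]}$ has slope at most $-j\mu$.

Let $U$ be the smooth locus of $X$. Its complement has codimension at least
two, so first Chern classes can be computed on $U$. Fix $m>0$, and set
$V=H^0(X,\OO_X(mH))$ and $h=\dim V$. Let $\K_0=V\otimes\OO_U$. For
$j\geq 1$, let $\K_j\subseteq\K_0$ be the kernel of the natural map to the
bundle of $(j-1)$-jets of $\OO_U(mH)$. This is a decreasing filtration with
$\K_j=0$ for $j$ large, and
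\[ \K_j/\K_{j+1}\subseteq\operatorname{Sym}^j\Omega^1_U\otimes\OO_U(mH). \]
The ranks $r_j$ of these quotients satisfy $r_j\leq\binom{j+n-1}{n-1}$ and
$\sum_jr_j=h$. Since $c_1(\K_0)=0$, we have
\[ 0=\sum_jc_1(\K_j/\K_{j+1})\cdot\alpha\leq\sum_jr_j(m-j\mu). \]
Therefore, for every positive integer $s$,
\[ \frac{mh}{\mu}\geq\sum_jjr_j\geq sh-\sum_{j=0}^{s}(s-j)\binom{j+n-1}{n-1}
=sh-\binom{s+n}{n+1}. \]
Write $\delta=\delta(X)$, take $s=\lfloor\delta m\rfloor$, and let $m$ tend
to infinity. Since $h\sim\delta^nm^n/n!$, dividing by $mh$ gives
$1/\mu\geq\delta-\delta/(n+1)$, as required.
\end{proof}

\begin{proof}[Proof of theorem \ref{main}]
By theorem~\ref{threshold}, proposition~\ref{class} applies with
$\tau=3n\lambda(n,\rho)$. A quotient of $T_X$ has rank at most $n$, so we
can take $1/\mu=n\tau\min\{\rho,n^2\}$ in proposition~\ref{jets}. This gives
the first inequality, and the other two follow from (\ref{lambda}).
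\end{proof}

\noindent\emph{Remark:} factoriality cannot be replaced by the assumption
that $X$ is $\Q$-factorial and Gorenstein. Indeed, there are Gorenstein
weighted projective spaces whose degree is doubly exponential in the
dimension; see~\cite{bkn}.

\section{Toric examples: the order of growth}
\label{s4}
For $n\geq 2$ and $\rho\geq 1$, let $d(n,\rho)$ be the largest value of
$(-K_X)^n$ among the smooth $n$-dimensional Fano varieties without small
contractions and with $\rho_X\leq\rho$. Let $d(n)$ be the maximum of
$d(n,\rho)$ over all $\rho$.
\begin{cor}
\label{order}
The following estimates hold.
\begin{enumerate}
\item $3^{n(n-3)/6}\leq d(n)\leq(n+1)^{4n}\,2^{n^2}$.
\item For every $\rho$ there is $a_\rho>0$ such that, for all large $n$,
\[ a_\rho\,\frac{n^\rho}{(\log n)^{\rho-1}}\leq d(n,\rho)^{1/n}\leq
3\rho(n+1)\,n^\rho. \]
\item For all $n$ and $\rho$, with $r=\min\{\rho,n\}$,
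\[ \frac{1}{24}\,nr\log\Bigl(1+\frac nr\Bigr)\leq\log d(n,\rho)\leq
6\,nr\log\Bigl(1+\frac nr\Bigr). \]
\end{enumerate}
The same estimates hold if factorial canonical singularities are allowed.
\end{cor}

The lower bounds come from towers of projective bundles, of the kind
considered by Debarre~\cite{debbook,debarre}. We describe them through their
primitive relations, from which one can see that there is no small
contraction.
\begin{lemma}
\label{tower}
Let $k_1,\ldots,k_q$ be positive integers with sum $n$, and set
$n_j=k_j+\cdots+k_q$. There is a smooth toric Fano variety $Y$ without small
contractions, of dimension $n$ and Picard number $q$, such that
\[ (-K_Y)^n\geq k_1^{n_1}\cdots k_q^{n_q}. \]
\end{lemma}
\begin{proof}
Let $x_{j,i}$, for $1\leq j\leq q$ and $0\leq i<k_j$, be a basis of $\Z^n$.
Define further vectors $x_{j,k_j}$ by the relations
\[ x_{1,0}+\cdots+x_{1,k_1}=0,\qquad
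x_{j,0}+\cdots+x_{j,k_j}=k_j\,x_{j-1,0}\quad(j\geq 2). \]
Put $P_j=\{x_{j,0},\ldots,x_{j,k_j}\}$. The sets of vectors containing no
$P_j$ span the cones of a fan. Its toric variety $Y$ is an iterated
projective bundle, with primitive collections $P_1,\ldots,P_q$ and with the
primitive relations written above~\cite{bat}. These $q$ relations generate
$\NE(Y)$, and their anticanonical degrees are $k_1+1,1,\ldots,1$. So $Y$ is
Fano. By M.~Reid's description of toric contractions~\cite{reid}, the first
ray is of fiber type, and for $j\geq 2$ the exceptional locus of the $j$-th
ray is the invariant divisor of $x_{j-1,0}$.

In the coordinates $a_{j,i}=\langle\,\cdot\,,x_{j,i}\rangle+1$, the
anticanonical polytope is given by $a_{j,i}\geq 0$ and
\[ \sum_ia_{1,i}=k_1+1,\qquad \sum_ia_{j,i}=1+k_j\,a_{j-1,0}\quad(j\geq 2). \]
The $a_{j,i}$ with $i<k_j$ are lattice coordinates. Let $f_j(s)$ be the
volume of the set of admissible values of the blocks $j,\ldots,q$ of
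coordinates, when $\sum_ia_{j,i}=s$. Then $f_q(s)=s^{k_q}/k_q!$. For $j<q$,
$f_j(s)$ is the integral of $f_{j+1}(1+k_{j+1}a_{j,0})$ over the standard
$k_j$-simplex dilated by $s$. The integral of $a_{j,0}^p/p!$ over this
simplex is $s^{p+k_j}/(p+k_j)!$. By descending induction,
\[ f_j(s)\geq\frac{s^{n_j}}{n_j!}\,\prod_{i>j}k_i^{n_i}. \]
Since $(-K_Y)^n=n!\,f_1(k_1+1)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of corollary \ref{order}]
The bound of theorem~\ref{main} is non-decreasing in $\rho$, so it gives the
upper bounds in (1) and (2). For (3), we have $n+1\leq(1+n/r)^r$, and so by
(\ref{lambda})
\[ \delta(X)\leq(n+1)^5\Bigl(1+\frac nr\Bigr)^r\leq
\Bigl(1+\frac nr\Bigr)^{6r}. \]
For the lower bounds we apply lemma~\ref{tower} three times.

\smallskip

\noindent 1) Take $q=\lceil n/3\rceil$ and $k_2=\cdots=k_q=3$. The degree is
at least $3^{3q(q-1)/2}\geq 3^{n(n-3)/6}$.

\smallskip

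\noindent 2) Take $q=\rho$ and
$k_1=\cdots=k_{\rho-1}=\lfloor n/\log n\rfloor$. For large $n$ we have
$k_\rho\geq n/2$. Since $n_j/n\geq 1-\rho/\log n$ and $k_j\leq n$, we get
$k_j^{n_j/n}\geq e^{-\rho}k_j$. Hence
$\delta(Y)\geq e^{-\rho^2}k_1\cdots k_\rho$.

\smallskip

\noindent 3) Take $q=\min\{\rho,\lfloor n/2\rfloor\}$ and
$k_2=\cdots=k_q=k$, where $k=\lfloor n/q\rfloor\geq 2$. Then $k_1\geq k$,
$kq\geq n/2$ and $r/3\leq q\leq r$. So
\[ n_1+\cdots+n_q\geq\frac{kq^2}{2}\geq\frac{nr}{12}. \]
Moreover $1+n/r\leq k+2\leq k^2$. Therefore
$\log\bigl((-K_Y)^n\bigr)\geq\frac{1}{24}\,nr\log(1+n/r)$.
\end{proof}

\end{document}
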